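\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\D{\mathbb D}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\sK{\mathcal K}
\def\sL{\mathcal L}
\def\sM{\mathcal M}
\def\fv{\mathfrak v}
\def\fh{\mathfrak h}
\def\phi{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\cone}{cone}
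\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Lk}{Lk}
\newcommand{\zk}{\mathcal Z_{\mathcal K}}
\newcommand{\zl}{\mathcal Z_{\mathcal L}}

\begin{document}

\title[Complex moment-angle manifolds beyond complete fans]
{Complex structures on moment-angle manifolds beyond complete fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complex structures on moment-angle manifolds whose
simplicial spheres need not underlie a complete fan. The fan is
replaced by a moving fan, a family of partial realisations of the
sphere parametrised by a polytope. When this polytope is a segment,
every even-dimensional manifold in question is complex; in general
it becomes complex after multiplication by a torus. For spheres of
each dimension at least three we obtain infinitely many complex
moment-angle manifolds which are not homotopy equivalent to any
complex manifold with a maximal torus action.
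\end{abstract}

\maketitle

\section{Introduction}
A simplicial complex $\sK$ on $m$ vertices determines a space $\zk$
with an action of the torus~$\T^m$, the \emph{moment-angle complex}.
If $\sK$ triangulates the sphere $S^{n-1}$, then $\zk$ is a closed
topological manifold of dimension~$m+n$. A basic problem of toric
topology~\cite{BP} is to decide which geometric structures these
\emph{moment-angle manifolds} carry.

Bosio and Meersseman~\cite{BM} showed that $\zk$ is complex when
$\sK$ is polytopal and $m+n$ is even, using the manifolds of L\'opez
de Medrano--Verjovsky and Meersseman~\cite{LV,Me}. Panov and
Ustinovsky~\cite[Th.~3.3]{PU} extended this to all \emph{starshaped}
spheres, the underlying complexes of complete simplicial fans; see
also Tambour~\cite{Ta}. Their structures are $\T^m$-invariant, and
Ishida~\cite{Is} proved that a $\T^m$-invariant complex structure
exists only if $\sK$ is starshaped. Choi and Jang~\cite{CJ} have
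recently shown that every moment-angle manifold has a stably
parallelisable smooth structure. To our knowledge, however, the only
moment-angle manifolds known to be complex have been those
homeomorphic to the manifolds of~\cite{PU}.

We go past the starshaped case by giving up part of the torus
symmetry. In~\cite{PU} the manifold $\zk$ is the quotient of an open
set $U(\sK)\subset\C^m$ by a fixed subgroup
$\exp\fh\subset(\C^\times)^m$. We let the subspace $\fh$ depend
holomorphically on the point of~$U(\sK)$. Different parts of $\sK$
can then be realised by different fans.

In Section~2 we define a \emph{moving fan} for $\sK$ over a polytope
of dimension~$c$. For $c=0$ it is a complete fan. For $c=1$ it
amounts, in a typical case, to cutting $\sK$ into two balls and
realising each by a fan in a half-space, the two boundary fans being
isotopic rather than equal. We present $\zk$ as a smooth quotient of
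$U(\sK)$ by a varying real subspace.

In Section~3 we approximate families of real subspaces by the real
parts of holomorphic families. The building blocks are the classical
twistor families of complex tori~\cite{Bl}. Their chains were studied
by Buskin and Izadi~\cite{BI}, and Gao, Tang and Yan~\cite{GTY1,GTY2}
used such a family to construct complex structures on products
with~$S^4$.

Section~4 contains the main result, Theorem~\ref{main}. If a PL
sphere $\sK$ has a moving fan with $c\le1$ and $m+n$ is even, then
$\zk$ is complex. For arbitrary~$c$, the moment-angle manifold
$\zk\times\T^N$ is complex for all large $N$ of the right parity. In
both cases a subtorus of codimension $c$ acts holomorphically. The
case $c=0$ is the existence theorem of~\cite{PU}.

In Section~5 we construct non-starshaped spheres with moving fans
over a segment. Since different spheres can have the same
moment-angle manifold, this alone does not give new complex
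manifolds. In Section~6 we prove that it does after a suitable
subdivision (Theorem~\ref{new}). For each $n\ge4$ we obtain
infinitely many complex manifolds $\zk$ whose cohomology rings differ
from those of all starshaped moment-angle manifolds. By Ishida's
theorem, the symmetry $\T^{m-1}$ of these structures cannot be
enlarged to~$\T^m$.

The statement one would most like to have is that every
even-dimensional moment-angle manifold is complex. We neither prove
nor disprove it; see Question~\ref{question}.

\section{Moment-angle manifolds and moving fans}
Let $\sK$ be a simplicial complex on $[m]=\{1,\ldots,m\}$. We allow
\emph{ghost vertices}, that is, elements $i$ with $\{i\}\notin\sK$.
For a pair of spaces $(X,W)$ put
\[
  (X,W)^\sK=\bigl\{x\in X^m\colon\{i\colon x_i\notin W\}\in\sK\bigr\}.
\]
With $\D$ the closed unit disc and $\T$ its boundary, we shall use
\begin{align*}
  \zk&=(\D,\T)^\sK, & U(\sK)&=(\C,\C^\times)^\sK,\\
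  \cc(\sK)&=([0,1],1)^\sK=\zk/\T^m, & \cone(\sK)&=(\R_\ge,0)^\sK.
\end{align*}
The space $\zk$ is a deformation retract of~$U(\sK)$, and adding a
ghost vertex multiplies $\zk$ by a circle~\cite[Ch.~4]{BP}. For
$z\in U(\sK)$ we write $I(z)\in\sK$ for the set of zero coordinates
of~$z$.

Throughout Sections 2 and~4, $\sK$ is a PL sphere of dimension $n-1$.
It is starshaped if some linear map $\R^m\to\R^n$ is bijective on
$\cone(\sK)$.

\begin{construction}[moving fan]\label{moving}
Let $\Delta\subset\R^c$ be a $c$-dimensional convex polytope with
integer vertices $u_0,\ldots,u_r$. Choose vectors
$b_1,\ldots,b_m\in\Z^c$ and continuous maps
$a_1,\ldots,a_m\colon\Delta\to\R^{n-c}$. Define linear maps
\[
  \pi\colon\R^m\to\R^c,\quad e_i\mapsto b_i,\qquad
  \Lambda_u\colon\R^m\to\R^n,\quad e_i\mapsto(b_i,a_i(u)).
\]
For $u\in\Delta$ let $\sK(u)$ consist of those $I\in\sK$ for which
each function $\langle b_i,\cdot\,\rangle$, $i\in I$, attains its
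minimum over $\Delta$ at~$u$. We call these data a \emph{moving fan}
for $\sK$ over $\Delta$ if
\begin{itemize}
\item[(a)] every simplex of $\sK$ belongs to some $\sK(u)$;
\item[(b)] for every $u$ the map $\Lambda_u$ is surjective, and its
restriction to $\cone(\sK(u))$ is injective.
\end{itemize}
Thus $\Lambda_u$ has to realise only the part $\sK(u)$ of $\sK$ as a
simplicial fan.
\end{construction}

\begin{example}\label{halves}
1. Every complete simplicial fan is a moving fan over a point.

2. Let $\sK=\sK^+\cup\sK^-$, where $\sK^\pm$ underlie simplicial fans
filling the half-spaces $\pm x_1\ge0$ of~$\R^n$. Suppose that the two
induced fans in the hyperplane $x_1=0$ both have underlying complex
$\sK^0=\sK^+\cap\sK^-$, and that they are joined by a path of
complete fans with this complex. Rescale the generators so that their
first coordinates $b_i$ are $0$ or~$\pm1$. Move the generators with
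$b_i=0$ along the path and keep the others fixed. This is a moving
fan over $[0,1]$, with $\sK(0)=\sK^+$, $\sK(1)=\sK^-$, and
$\sK(u)=\sK^0$ for $0<u<1$.

3. A moving fan over a segment passes to every linear subdivision
of~$\sK$. Represent each vertex $v$ of the subdivision by a vector
$x_v\in\cone(\sK)$ with $\pi(x_v)\in\{0,\pm1\}$, and send $e_v$ to
$\Lambda_u(x_v)$.

4. Moving fans for two spheres give a moving fan for their join over
the product of the polytopes. A ghost vertex can be added with
$b_i=0$, $a_i=0$.
\end{example}

Fix a moving fan and put
\[
  D_u=\{x-x'\colon x,x'\in\cone(\sK(u))\}.
\]
This is a finite union of closed polyhedral cones. Injectivity in~(b)
means that $\Ker\Lambda_u\cap D_u=\{0\}$. The set of $u$ for which a
given simplex lies in $\sK(u)$ is a face of~$\Delta$, so the pairs
$(u,x)$ with $x\in D_u$, $|x|=1$ form a compact set. Hence there is
$\varepsilon>0$ such that, for every $u$ and every linear map
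$\Lambda\colon\R^m\to\R^n$,
\begin{equation}\label{open}
  \|\Lambda-\Lambda_u\|<\varepsilon\quad\Longrightarrow\quad
  \Lambda\text{ is surjective and }\Ker\Lambda\cap D_u=\{0\}.
\end{equation}
In particular we may, and do, assume that the maps $a_i$ are
polynomial.

\begin{construction}\label{quotient}
Put $d_i=-\min_{u\in\Delta}\langle b_i,u\rangle$ and define
\[
  p\colon U(\sK)\to\C P^r,\quad p(z)=[p_0(z):\cdots:p_r(z)],\qquad
  p_j(z)=\prod_{i=1}^m z_i^{\langle b_i,u_j\rangle+d_i}.
\]
The exponents are nonnegative, and $p_j(z)\ne0$ exactly when
$I(z)\in\sK(u_j)$. So $p$ is a holomorphic map by condition~(a).
Define $\mu\colon\C P^r\to\Delta$ by
$\mu(\xi)=\sum_j|\xi_j|^2u_j\big/\sum_j|\xi_j|^2$. The point
$\mu(p(z))$ is a convex combination of vertices $u_j$ with
$I(z)\in\sK(u_j)$, and therefore
\begin{equation}\label{key}
  I(z)\in\sK\bigl(\mu(p(z))\bigr)\quad\text{for all }z\in U(\sK).
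\end{equation}

Let $E=\Ker\pi$ and $E_\C=E\otimes\C\subset\C^m$. For $w\in E_\C$,
coordinatewise multiplication by $e^w$ multiplies all the $p_j$ by
the same number, and so preserves~$p$. In particular, $p$ is
invariant under the subtorus $H=\exp(iE)\subset\T^m$ of
codimension~$c$.

A smooth family of real $(m-n)$-dimensional subspaces
$\fv_\xi\subset E_\C$, $\xi\in\C P^r$, is called \emph{admissible} if
\[
  \Re w\notin D_{\mu(\xi)}\quad\text{for all nonzero }w\in\fv_\xi.
\]
We denote by $Z(\fv)$ the quotient of $U(\sK)$ by the equivalence
relation $z\sim e^wz$, where $w\in\fv_{p(z)}$. The torus $H$ acts on
$Z(\fv)$. The \emph{standard family}
$\fv^0_\xi=\Ker\Lambda_{\mu(\xi)}\subset E$ is admissible. Since
$\mu\circ p$ is $\T^m$-invariant, the whole of $\T^m$ acts
on~$Z(\fv^0)$.
\end{construction}

\begin{theorem}\label{smooth}
Let $\fv$ be an admissible family.
\begin{itemize}
\item[(a)] $Z(\fv)$ is a compact connected smooth manifold of
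dimension~$m+n$. If the $\fv_\xi$ are complex subspaces depending
holomorphically on~$\xi$, then $Z(\fv)$ is a complex manifold on
which $H$ acts holomorphically.
\item[(b)] Families joined by a smooth path of admissible families
have $H$-equivariantly diffeomorphic quotients.
\item[(c)] $Z(\fv^0)$ is $\T^m$-equivariantly homeomorphic to~$\zk$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Trivialise $\fv$ over an open set $O\subset\C P^r$. The
equivalence classes in $p^{-1}(O)$ become the orbits of a smooth
action of~$\R^{m-n}$. If $e^wz=z$, then $\Re w$ is supported
on~$I(z)$. By~\eqref{key} it lies in $D_{\mu(p(z))}$, so $w=0$. Thus
the action is free.

For properness we adapt the argument of~\cite[Th.~2.2]{PU}. Suppose
that $z^k\to z$ and $e^{w^k}z^k\to z'$ in $p^{-1}(O)$, with
$w^k\in\fv_{p(z^k)}$ and $|w^k|\to\infty$. Then $p(z)=p(z')=\xi$, and
we may assume that $w^k/|w^k|$ tends to a unit vector $w\in\fv_\xi$.
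If $\Re w_i>0$ then $z_i=0$, and if $\Re w_i<0$ then $z_i'=0$. Both
$I(z)$ and $I(z')$ belong to $\sK(\mu(\xi))$, so
$\Re w\in D_{\mu(\xi)}$, a contradiction. Thus the action is proper.

The quotient of $p^{-1}(O)$ is therefore a manifold. In the
holomorphic case we choose a holomorphic trivialisation; the action
is then holomorphic and the quotient is a complex manifold. These
structures agree on overlaps, as they are determined by requiring the
projection to be a submersion. Points with different images under $p$
are separated by~$p$, so $Z(\fv)$ is Hausdorff. It is a connected
manifold of dimension $2m-(m-n)$. The projection $U(\sK)\to Z(\fv)$
is a fibre bundle with contractible fibre, whence $Z(\fv)\simeq\zk$.
Since $H_{m+n}(\zk;\Z/2)\ne0$, the manifold $Z(\fv)$ is compact.

(b) Reparametrise the path by $s\in\R$, making it constant outside
$[0,1]$. The argument above, applied to $U(\sK)\times\R$, gives a
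manifold with an $H$-invariant submersion onto $\R$ whose fibres are
the quotients. A submersion with compact connected fibres is proper.
Lift $\partial/\partial s$, average the lift over~$H$, and take its
flow.

(c) Let $Q\subset Z(\fv^0)$ be the image of $(\R_\ge,\R_>)^\sK$. For
$I\in\sK$ let $Q_I\subset Q$ be given by $y_i=0$ for $i\in I$. At a
point $y$ the subspace $\fv^0_{p(y)}$ meets $\R^{I(y)}$ trivially, so
it projects isomorphically onto some $m-n$ coordinates
outside~$I(y)$. Fixing these coordinates gives a local slice. It
follows that $Q$ is a compact manifold with corners. Each $Q_I$ is a
topological manifold with boundary $\bigcup_{J\supsetneq I}Q_J$.

We claim that the interior of $Q_I$ is homeomorphic to $\R^{n-|I|}$.
Taking logarithms identifies the set of $y$ having $I(y)=I$ with
$\R^m/\R^I$. On this set the ratio of two nonvanishing monomials is
$p_j/p_{j'}=\exp\langle\pi(x),u_j-u_{j'}\rangle$, where $x=\log y$,
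and $u_j-u_{j'}$ is orthogonal to $\pi(\R^I)$. Hence $p$ factors
through the linear surjection $\R^m/\R^I\to\R^c/\pi(\R^I)$. The
subspaces $\fv^0$ inject into its kernel and act by translations.
After choosing a splitting, the interior of $Q_I$ becomes the total
space of a vector bundle over $\R^c/\pi(\R^I)$. The claim follows.

The corresponding face $\{y\in\cc(\sK)\colon y_i=0\text{ for }i\in
I\}$ is the cone over the sphere $|\lk I|$, whose base is the union
of the smaller faces. We construct a face-preserving homeomorphism
$Q\to\cc(\sK)$ by induction on the dimension of faces. If it is
defined on $\partial Q_I$, then $Q_I$ is a compact manifold with
spherical boundary and Euclidean interior. By the collar theorem and
the generalised Schoenflies theorem~\cite{Br1,Br2}, $Q_I$ is a ball.
So the homeomorphism extends over $Q_I$ by coning.

Finally, $Z(\fv^0)$ and $\zk$ are obtained from $Q\times\T^m$ and
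$\cc(\sK)\times\T^m$ by the same rule: over a point $y$, divide by
the coordinate subtorus~$\T^{I(y)}$.
\end{proof}

\section{Holomorphic families of subspaces}
It remains to deform the standard family into a holomorphic one. The
results of this section do not involve~$\sK$.

Let $E$ be a Euclidean space, and let $\alpha_\xi\colon E\to\R^q$,
$\xi\in\C P^r$, be a smooth family of linear surjections. A
\emph{holomorphic $\delta$-approximation with $N$ extra coordinates}
consists of a holomorphic family of complex subspaces
$\fh_\xi\subset(E\oplus\R^N)_\C$ and a smooth family of linear maps
$\alpha'_\xi\colon E\oplus\R^N\to\R^q$ such that, for all~$\xi$,
\[
  \Re\text{ maps }\fh_\xi\text{ bijectively onto }\Ker\alpha'_\xi,
  \qquad\bigl\|\alpha'_\xi|_E-\alpha_\xi\bigr\|<\delta.
\]

\begin{proposition}\label{line}
Suppose that $r=1$, that $\alpha_{[1:t]}$ depends only on~$|t|$, and
that $\dim E-q=2\ell$ with $\ell\ge2$. Then for every $\delta>0$
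there is a holomorphic $\delta$-approximation with $N=0$.
\end{proposition}
\begin{proof}
Choose a continuous path of injections $A_s\colon\R^{2\ell}\to E$,
$s\in[0,\infty]$, with $A_{|t|}(\R^{2\ell})=\Ker\alpha_{[1:t]}$.
Extend them complex linearly. Call an $\ell$-tuple of complex vectors
a \emph{frame} if its $2\ell$ real and imaginary parts are linearly
independent over~$\R$.

Start with the frame $\Phi_0=(f_1,\ldots,f_\ell)$ in $\C^{2\ell}$,
where $f_a=e_{2a-1}+ie_{2a}$. For $a=1,\ldots,\ell-1$ in turn perform
two steps: replace the pair $(f_a,f_{a+1})$ by
$(\bar f_{a+1},-\bar f_a)$, then change it back. Repeating this gives
a sequence of frames $\Phi_j=(\Phi_j^1,\ldots,\Phi_j^\ell)$ of period
$M=2\ell-2$. Let $S_j$ be the pair of positions changed in passing
from $\Phi_{j-1}$ to~$\Phi_j$. Every position is changed during any
$M$ consecutive steps.

For $|\lambda|^2+|\nu|^2=1$, let $\Phi_j(\lambda,\nu)$ have the
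entries $\lambda\Phi_{j-1}^a+\nu\Phi_j^a$ for $a\in S_j$ and
$\Phi_{j-1}^a$ for $a\notin S_j$. It is again a frame. Indeed, the
vectors
\[
  \lambda f_a+\nu\bar f_{a+1},\qquad \lambda f_{a+1}-\nu\bar f_a
\]
and their conjugates are obtained from
$f_a,f_{a+1},\bar f_a,\bar f_{a+1}$ by a unitary matrix. The frames
$\Phi_j(\lambda,\nu)$ form a compact set.

Given $\eta>0$, choose radii $0<\rho_1<\cdots<\rho_L<\infty$, and put
$\rho_j=0$ for $j\le0$ and $\rho_j=\infty$ for $j>L$. We choose them
so densely that $A_s$ varies by less than $\eta$ on each interval
$[\rho_{j-M},\rho_{j+1}]$. For a positive integer $k$ define
polynomials with values in $E_\C$ by
\[
  \psi^a(t)=A_0\Phi_0^a+
  \sum_{\substack{1\le j\le L\\ a\in S_j}}A_{\rho_j}\Phi_j^a
  \prod_{\substack{1\le i\le j\\ a\in S_i}}
  \Bigl(\frac t{\rho_i}\Bigr)^k,\qquad a=1,\ldots,\ell.
\]
The regions
$\sqrt{\rho_{j-1}\rho_j}\le|t|\le\sqrt{\rho_j\rho_{j+1}}$, for
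$1\le j\le L$, cover~$\C P^1$. There is $\theta<1$ such that on the
$j$th region $|\rho_i/t|\le\theta$ for $1\le i<j$, and
$|t/\rho_i|\le\theta$ for $j<i\le L$.

Work on the $j$th region. Let $j'$ be the largest index less than $j$
occurring in~$\psi^a$, the constant term having index~$0$. Then
$j'\ge j-M$ and $\Phi_{j'}^a=\Phi_{j-1}^a$. Divide $\psi^a$ by the
scalar monomial in the term~$j'$. If $a\in S_j$, divide also by the
length of $(1,(t/\rho_j)^k)$, and let $(\lambda,\nu)$ be the unit
vector in this direction. The result is
\[
\begin{cases}
  A_{\rho_{j'}}\Phi_{j-1}^a+O(\theta^k),& a\notin S_j,\\
  \lambda A_{\rho_{j'}}\Phi_{j-1}^a+\nu A_{\rho_j}\Phi_j^a+O(\theta^k),
  & a\in S_j.
\end{cases}
\]
So, after rescaling its entries, $(\psi^1,\ldots,\psi^\ell)$ equals
$A_{|t|}\Phi_j(\lambda,\nu)+O(\eta)+O(\theta^k)$. The estimate is
uniform in~$t$, and the constant in $O(\eta)$ depends only on~$\ell$.
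Letting $t\to\infty$, we get the same estimate for the leading
coefficients of the~$\psi^a$.

Take $\eta$ small and then $k$ large. The $\psi^a(t)$ then form a
frame for all~$t$, and so do their leading coefficients. Their
complex spans form a holomorphic family $\fh_\xi$ over~$\C P^1$. The
map $\Re$ is injective on~$\fh_\xi$, and $\Re\fh_\xi$ is uniformly as
close as we wish to $\Ker\alpha_\xi$. Let $P_\xi$ be the orthogonal
projection onto $\Re\fh_\xi$, and put
$\alpha'_\xi=\alpha_\xi(1-P_\xi)$. This map is close to $\alpha_\xi$,
hence surjective, and its kernel is $\Re\fh_\xi$ by a dimension
count.
\end{proof}

\begin{proposition}\label{stable}
For any family $\alpha$ and any $\delta>0$, holomorphic
$\delta$-approximations exist for all sufficiently large
$N\equiv\dim E+q\pmod2$.
\end{proposition}
\begin{proof}
Consider data $(V,\fh,e,\phi)$ of the following kind. Here $V$ is a
real vector space, $\fh_\xi\subset V_\C$ is a holomorphic family with
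$\Re\colon\fh_\xi\to V$ bijective, $e\in V$, and $\phi$ is a complex
linear functional on~$V_\C$. Denote by $w_\xi\colon V\to\fh_\xi$ the
inverse of~$\Re$. Let $\mathcal A$ be the set of all functions
$\xi\mapsto\Re\phi(w_\xi(e))$ on $\C P^r$ obtained in this way.
Taking direct sums shows that $\mathcal A$ is a real vector space.

We show that $\mathcal A$ contains $|P(\xi)|^2/\|\xi\|^{2k}$ for
every homogeneous polynomial $P$ of degree~$k$. Let
$\nu\colon\C^{r+1}\to\C^s$ be the Veronese map of degree~$k$,
normalised by $\|\nu(\xi)\|=\|\xi\|^k$. Write
$P(\xi)=\langle\nu(\xi),e\rangle$, the Hermitian product being linear
in the first argument. Take $V=\C^s$, regarded as a real space.
Identify $V_\C$ with $\C^s\oplus\C^s$ so that $v\in V$ corresponds to
$(v,\bar v)$; then $\Re(x,y)=(x+\bar y)/2$. Put
\[
  \fh_\xi=\Bigl\{(x,y)\colon x\in\C\,\nu(\xi),\
  \sum_jy_j\nu_j(\xi)=0\Bigr\},\qquad
  \phi(x,y)=\tfrac12\langle x,e\rangle.
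\]
This family is holomorphic. The condition on $y$ says that $\bar y$
is orthogonal to $\nu(\xi)$. Hence $\Re$ is bijective on~$\fh_\xi$,
and the first component of $w_\xi(e)$ is twice the orthogonal
projection of $e$ onto $\C\,\nu(\xi)$. Thus
$\phi(w_\xi(e))=|P(\xi)|^2/\|\xi\|^{2k}$. The span of these functions
is an algebra which contains the constants and separates points. By
the Stone--Weierstrass theorem, $\mathcal A$ is dense in the space of
continuous real functions on~$\C P^r$.

Choose a basis $(e_j)$ of~$E$. Approximate the matrix entries of
$\alpha$ by functions $f_{ij}\in\mathcal A$, with data
$(V_{ij},\fh_{ij},e_{ij},\phi_{ij})$. Put
$V=E\oplus E\oplus\bigoplus_{i,j}V_{ij}$. Equip it with the direct
sum $\fh^V$ of the families $\fh_{ij}$ and of a constant family for
$E\oplus E$. Embed $E$ in $V$ by $e_j\mapsto(e_j,0,\sum_ie_{ij})$,
and let $\phi\colon V_\C\to\C^q$ have components $\sum_j\phi_{ij}$.
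On $V\oplus\R^q$ define
\[
  \fh_\xi=\{(w,-\phi(w))\colon w\in\fh^V_\xi\},\qquad
  \alpha'_\xi(v,y)=\Re\phi(w_\xi(v))+y.
\]
Then $\Re$ maps $\fh_\xi$ bijectively onto $\Ker\alpha'_\xi$, and
$\alpha'_\xi|_E$ has matrix $(f_{ij}(\xi))$. Choosing a complement to
$E$ in $V\oplus\R^q$ gives the approximation, with
$N=\dim V+q-\dim E$. Here $\dim V$ is even. Adding to $V$ a copy of
$\R^2$ with a constant family increases $N$ by two.
\end{proof}

\section{Complex-analytic structures}
\begin{theorem}\label{main}
Let $\sK$ be a PL sphere of dimension $n-1$ on $[m]$ which has a
moving fan over a polytope of dimension~$c$.
\begin{itemize}
\item[(a)] If $c\le1$ and $m+n$ is even, then $\zk$ admits a complex
structure in which a subtorus of codimension $c$ in $\T^m$ acts
holomorphically. If $c\le1$ and $m+n$ is odd, the same holds for
$\zk\times S^1$ and~$\T^{m+1}$.
\item[(b)] For any $c$ and all sufficiently large
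$N\equiv m+n\pmod2$, the manifold $\zk\times\T^N$ admits a complex
structure in which a subtorus of codimension $c$ in $\T^{m+N}$ acts
holomorphically.
\end{itemize}
\end{theorem}
\begin{proof}
In~(a) we may add a ghost vertex and assume that $m-n=2\ell$. The
case $c=0$ is \cite[Th.~3.3]{PU}. That theorem also covers
$\ell\le1$, since spheres with so few vertices are
polytopal~\cite{Ma}. So in~(a) we assume $c=1$ and $\ell\ge2$.

Let $E=\Ker\pi$, and let $\alpha_\xi\colon E\to\R^{n-c}$ be the
restriction of the second component of~$\Lambda_{\mu(\xi)}$. It is
surjective. For $c=1$ we have $r=1$, and $\mu([1:t])$ depends only
on~$|t|$. Take $\delta=\varepsilon$ from~\eqref{open}, and choose a
holomorphic $\delta$-approximation $(\fh,\alpha')$. In case~(a) use
Proposition~\ref{line}, so that $N=0$. In case~(b) use
Proposition~\ref{stable}.

Add $N$ ghost vertices to~$\sK$, extending $\pi$ and $\Lambda_u$ by
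zero. This does not change the sets $D_u\subset\R^m$. Define
$\Lambda'_\xi\colon\R^{m+N}\to\R^n$ to be $(0,\alpha'_\xi)$ on
$E\oplus\R^N$, and to be $\Lambda_{\mu(\xi)}$ on the orthogonal
complement of $E$ in~$\R^m$. Its first component is~$\pi$, its kernel
is $\Re\fh_\xi$, and its restriction to $\R^m$ is $\varepsilon$-close
to~$\Lambda_{\mu(\xi)}$. By~\eqref{open}, the subspaces
\[
  \Ker\bigl((1-s)\Lambda_{\mu(\xi)}+s\Lambda'_\xi\bigr),\qquad
  0\le s\le1,
\]
form a path of admissible families from $\fv^0$ to $\Re\fh$. As $\Re$
is injective on~$\fh_\xi$, the subspaces
\[
  \{\Re w+is\Im w\colon w\in\fh_\xi\},\qquad 0\le s\le1,
\]
form a path of admissible families from $\Re\fh$ to~$\fh$. By
Theorem~\ref{smooth}, $Z(\fh)$ is a compact complex manifold with a
holomorphic action of~$H$. It is $H$-equivariantly diffeomorphic to
$Z(\fv^0)$, which is equivariantly homeomorphic to $\zk\times\T^N$.
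\end{proof}

\begin{remark}
The proof shows that the whole torus acts smoothly in the underlying
smooth structure. For $n>0$ none of these manifolds is K\"ahler: each
is the product of a torus and a closed $2$-connected manifold of
positive dimension, so it has no symplectic form.
\end{remark}

\section{Spheres with linked cycles}
Short knotted or linked cycles are a classical obstruction to linear
realisation; see for instance~\cite{Bre}. We write $\Lk$ for the
linking number.

\begin{lemma}\label{bound}
Let $\sL$ be a starshaped $(n-1)$-sphere, $n\ge4$. Let
$A,B\subset\sL$ be disjoint subcomplexes which are spheres of
dimensions $1$ and $n-3$, with $f(A)$ and $f(B)$ maximal simplices.
Then $|\Lk(A,B)|\le f(A)f(B)$.
\end{lemma}
\begin{proof}
Realise $\sL$ by geodesic simplices in $S^{n-1}$. Move the vertices
of $A$ and $B$ slightly into general position, and cone off $A$ from
a generic point. This gives a chain of $f(A)$ geodesic triangles with
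boundary~$A$. Each triangle meets each maximal simplex of $B$
transversely in at most one point.
\end{proof}

A moving fan imposes no such bound.

\begin{proposition}\label{linked}
For all $n\ge4$ and $k\ge1$ there is a PL sphere $\sM$ of dimension
$n-1$ with a moving fan over a segment, containing disjoint
subcomplexes $A$ and $B$ with $|\Lk(A,B)|=k$. Here $A$ is a $4$-cycle
and $B$ is the boundary of an $(n-2)$-dimensional cross-polytope.
\end{proposition}
\begin{proof}
It suffices to treat $n=4$, since we can then suspend $\sM$ and~$B$.
Let $\Sigma$ be the fan of coordinate orthants in~$\R^4$, stellarly
subdivided at $q_\pm=\pm e_1+e_2+e_3$. It contains the cycles
\[
  A=(e_2,q_+,e_3,q_-),\qquad B=(e_1,e_4,-e_1,-e_4).
\]
The cycle $B$ is the great circle $x_2=x_3=0$. Linking with it is the
winding number of $(x_2,x_3)$, so these two cycles have linking
number zero.

In the hyperplane $\R^3=\{x_1=0\}$ choose a closed polygonal path
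$y_0,\ldots,y_L$ with $y_0=y_L=e_2$. Let it wind $k$ times around the
$x_4$-axis, avoiding this axis and the ray through~$e_3$. Take its
steps so short that $y_{j-1}$ and $y_j$ lie in the interior of a
simplicial cone $\sigma_j$ containing none of $e_3,\pm e_4$. Include
$\sigma_j$ in a complete simplicial fan, subdivide it stellarly
at~$y_{j-1}$, and slide the new generator to~$y_j$. This is an
isotopy of $\R^3$, supported in $\sigma_j$ and linear on the cones of
a fixed fan.

Composing these isotopies, we obtain homeomorphisms $g_u$ of~$\R^3$,
$0\le u\le1$, with $g_0=\mathrm{id}$. They fix $e_3$ and $\pm e_4$,
and $g_u(e_2)$ traverses the chosen path. By passing to a common
refinement we find one complete simplicial fan $\Theta$ on whose
cones all the $g_u$ are linear. We may assume that both $\Theta$ and
$g_1\Theta$ refine the restriction of $\Sigma$ to~$\R^3$.

Each cone in the upper half of $\Sigma$ is the sum of a cone in
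$\R^3$ and a cone generated by vectors with $x_1>0$. Subdivide the
first summands according to~$\Theta$. Treat the lower half in the
same way using~$g_1\Theta$. Glue the two resulting triangulated balls
by~$g_1$, and call the PL sphere so obtained~$\sM$. The path of fans
$g_u\Theta$ gives it a moving fan, by Example~\ref{halves}.2. No edge
of $A$ or $B$ has been subdivided, and $g_1$ fixes their vertices
in~$\R^3$. So $A$ and $B$ are $4$-cycles in~$\sM$.

To identify $|\sM|$ with the standard sphere, undo the gluing by
applying the isotopy $g_u$ on a collar of the equator. This fixes~$B$
and preserves its complement. Up to homotopy in this complement, it
inserts into $A$ the loop $g_u(e_2)$ at $e_2$ and the constant loop
$g_u(e_3)$ at~$e_3$. Hence $|\Lk(A,B)|=k$.
\end{proof}

By Lemma~\ref{bound}, the sphere $\sM$ is not starshaped when
$k>2^n$.

\begin{remark}
Polytopes of every dimension $c$ are needed in
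Construction~\ref{moving}. Given a moving fan, take a facet of~$\sK$;
it lies in some $\sK(u_j)$. It has a $c$-element face $I$ with the
$b_i$, $i\in I$, linearly independent. Then $I\in\sK(u)$ only for
$u=u_j$, so the star of $I$ lies in $\sK(u_j)$, and $\lk I$ is
starshaped. Links in starshaped spheres are starshaped. Consequently,
a join of $c+1$ non-starshaped spheres $\sM$ has no moving fan over a
polytope of dimension at most~$c$, although it has one over the
$(c+1)$-cube.
\end{remark}

\section{New complex moment-angle manifolds}
We now show that a suitable subdivision of $\sM$ leaves enough
information in the cohomology ring to exclude every starshaped
sphere. Recovering a sphere from its missing edges and chordless
cycles is the method of Fan, Ma and Wang~\cite{FMW1,FMW2}. The
rigidity theorem of~\cite{FMW2} concerns bigraded isomorphisms and a
special class of flag spheres, so we give a direct argument.

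In this section complexes have no ghost vertices unless stated
otherwise, and cohomology has complex coefficients. Let $\sK_J$ be
the full subcomplex on $J\subset[m]$. By the Hochster--Baskakov
description~\cite[Th.~4.5.8]{BP},
\[
  R=H^*(\zk)\cong\bigoplus_{J\subset[m]}\widetilde H^*(\sK_J),
\]
where $\widetilde H^q(\sK_J)$ has degree $|J|+q+1$. The product of
classes in $\widetilde H^q(\sK_I)$ and $\widetilde H^{q'}(\sK_J)$ is
zero if $I\cap J\ne\varnothing$. Otherwise it lies in
$\widetilde H^{q+q'+1}(\sK_{I\cup J})$ and is induced, up to sign, by
the inclusion $\sK_{I\cup J}\subset\sK_I*\sK_J$. We refer to the
grading by $(J,q)$ as the multigrading.

The degree three part $R^3$ has a basis indexed by the \emph{missing
edges} $e=\{i,j\}\notin\sK$. We denote the basis class also by~$e$.
For $J\supset e$, multiplication by $e$ from
$\widetilde H^{q-1}(\sK_{J\setminus e})$ to $\widetilde H^q(\sK_J)$
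is, up to sign, the Mayer--Vietoris connecting map of
$\sK_J=\sK_{J\setminus i}\cup\sK_{J\setminus j}$. Indeed, both send
the cochain dual to a simplex $\sigma$ to the cochain dual to
$\sigma\cup i$. Hence, for nonzero
$\omega\in\widetilde H^q(\sK_J)$,
\begin{equation}\label{mv}
  \omega\in eR\iff e\subset J\text{ and $\omega$ restricts to zero on
  $\sK_{J\setminus i}$ and $\sK_{J\setminus j}$}.
\end{equation}
In particular, if $\sK_J$ is a sphere, its fundamental class lies in
$eR$ for every missing edge $e\subset J$. A \emph{chordless cycle} is
a full subcomplex which is a polygon with at least four vertices.

\begin{lemma}\label{cycles}
Suppose that $R=H^*(\zk)$ and $R'=H^*(\zl)$ are isomorphic as graded
algebras. Then there are an isomorphism $R\to R'$ and a bijection
$e\mapsto e'$ between the missing edges of $\sK$ and $\sL$ such that
\begin{itemize}
\item[(a)] the class $e$ is sent to a multiple of the class $e'$;
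\item[(b)] for each chordless cycle $C$ in $\sK$ there is a chordless
cycle $C'$ in $\sL$ whose missing edges are precisely the $e'$ with
$e\subset C$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We use the conjugacy of maximal tori, as Gubeladze~\cite{Gu} did
for monoid rings. Identify $R$ with~$R'$. The gradings by subsets of
vertices of $\sK$ and $\sL$ define two algebraic tori in the linear
algebraic group of graded automorphisms of~$R$. Maximal tori are
conjugate~\cite[11.3]{Bo}, so after changing the identification we
may assume that the two tori commute. Each acts on $R^3$ with
pairwise distinct weights, and its eigenlines are spanned by the
missing edges. The two sets of eigenlines therefore coincide.

(b) Let $C$ have $s$ vertices, and so $s(s-3)/2$ missing edges. Its
fundamental class has degree $s+2$ and lies in $\bigcap_{e\subset
C}eR$. The ideal $\bigcap_{e\subset C}e'R'$ is multigraded, so it
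contains a nonzero class $\omega\in\widetilde H^q(\sL_J)$ with
$|J|=s+1-q$. As $\omega$ is the product of $e'$ and a class of
positive degree, $q\ge1$.

A set of at most $s-1$ vertices containing all these $e'$ spans at
most $\binom{s-1}2-\frac{s(s-3)}2=1$ edge. Since $\sL_J$ has at least
three edges, we get $|J|=s$ and $q=1$. Then $\sL_J$ has at most
$\binom s2-\frac{s(s-3)}2=s$ edges. Choose a simple cycle in $\sL_J$
on which $\omega$ is nonzero. By~\eqref{mv} it passes through both
ends of each~$e'$. By the same count it has $s$ vertices. Hence it is
all of~$\sL_J$, and we take $C'=\sL_J$.
\end{proof}

\begin{construction}\label{subdiv}
Fix $n\ge4$ and let $\sM$ be as in Proposition~\ref{linked}. Call its
open $(n-1)$-simplices \emph{chambers} and its open $(n-2)$-simplices
\emph{walls}. Let $X$ be an iterated barycentric subdivision of the
$(n-2)$-skeleton of~$\sM$. We iterate often enough to be able to mark
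eight vertices, called \emph{gates}, inside each wall, so that the
closed stars in $X$ of all gates are pairwise disjoint. The number of
iterations depends only on~$n$. So do the numbers $f(A)$ and $f(B)$
of maximal simplices of $A$ and $B$ as subcomplexes of~$X$. We choose
\begin{equation}\label{large}
  k>f(A)f(B).
\end{equation}
Subdivide the whole of $\sM$ barycentrically the same number of
times. By two stellar subdivisions create an edge $vw$ inside a
chamber, and put $X^+=X\cup vw$.

Call a set $Y$ of vertices of $X$ a \emph{test set} if it consists of
one vertex or of two nonadjacent vertices. For each test set we draw
two PL circles containing the edge $vw$ and the points of~$Y$. Each
circle consists of $vw$ and two or three arcs. Lead each arc through
a sequence of distinct chambers, crossing walls at gates. The two
circles cross any wall at most six times, and at most two gates lie
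in $Y$ or are adjacent to it. So we can use distinct gates, neither
in $Y$ nor adjacent to~$Y$. The chambers have dimension at least
three, so by general position the circles are embedded and meet
exactly in $vw\cup Y$. Each meets $X$ in a set of pairwise
nonadjacent vertices.

Make all the circles into subcomplexes, treating their segments one
at a time by stellar subdivisions at the endpoints and at the
successive points where the segment leaves a simplex. This does not
change~$X^+$. Next subdivide stellarly all simplices outside~$X^+$,
in order of decreasing dimension. After this relative derived
subdivision, every previous subcomplex whose intersection with $X^+$
is full in $X^+$ has become a full subcomplex.

Finally, subdivide facets stellarly many times. Each such step
increases the number of missing edges by $m-n$, where $m$ is the
current number of vertices, whereas $\binom{m-n-2}2$ increases by
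$m-n-2$. We thus obtain infinitely many linear subdivisions $\sK$ of
$\sM$, with different numbers $m$ of vertices, such that:
\begin{itemize}
\item[(i)] $X^+$ is a full subcomplex of $\sK$, and so is the
boundary $S_t\subset X$ of each chamber~$t$, which is a flag
$(n-2)$-sphere;
\item[(ii)] for each test set $Y$ there are two chordless cycles in
$\sK$ whose vertex sets intersect exactly in $Y\cup\{v,w\}$;
\item[(iii)] $m+n$ is even, and $\sK$ has more than $\binom{m-n-2}2$
missing edges.
\end{itemize}
\end{construction}

\begin{lemma}\label{embed}
Let $\sK$ be as in Construction~\ref{subdiv}, and let $\sL$ be a
triangulated sphere with $H^*(\zl)\cong H^*(\zk)$ as graded algebras.
Then $\sL$ has dimension $n-1$ and contains a subcomplex isomorphic
to~$X$.
\end{lemma}
\begin{proof}
Take the isomorphism and the bijection of Lemma~\ref{cycles}. Let
$C_1,C_2$ be the cycles of~(ii) for a test set~$Y$, and let $F_Y$ be
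the full subcomplex of $\sL$ on the common vertices of $C_1'$
and~$C_2'$. Its missing edges are the $e'$ with
$e\subset Y\cup\{v,w\}$. There are two of them if $|Y|=1$, and five
if $|Y|=2$. The cycle $C_1$ has at least five or seven vertices
respectively, and so has more missing edges than this. Thus $F_Y$ is
a proper full subcomplex of a polygon, that is, a disjoint union of
paths.

If such a union has $s$ vertices, then its number of missing edges
lies between $\binom{s-1}2$ and $\binom s2$. It follows that
$F_{\{x\}}$ is an edge together with an isolated vertex, which we
denote by~$x'$. Similarly, $F_{\{x,y\}}$ is an edge together with two
isolated vertices. It contains $F_{\{x\}}$ and $F_{\{y\}}$, and these
have different missing edges. So its isolated vertices are $x'$
and~$y'$, and its fifth missing edge joins them. We have proved that
\begin{equation}\label{pairs}
  \{x,y\}'=\{x',y'\}\quad\text{for nonadjacent vertices }x,y\text{ of }X.
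\end{equation}
For any two distinct vertices $x,y$ of $X$ there is a gate $z$
different from both and adjacent to neither. Since
$\{x,z\}'\ne\{y,z\}'$, we get $x'\ne y'$. So $x\mapsto x'$ is
injective.

The fundamental class of a flag PL sphere $S$ of dimension $d-1$ is a
product of $d$ classes of positive degree in $H^*(\mathcal Z_S)$.
This follows by induction: a vertex link is a flag sphere and a full
subcomplex, and by Poincar\'e duality its fundamental class divides
that of~$S$.

Apply this to $S=S_t$, and let $V$ be its vertex set. Its fundamental
class has degree $|V|+n-1$ in~$R$. It lies in the $(n-1)$st power of
the ideal of classes of positive degree, and in $eR$ for all missing
edges $e\subset V$. The corresponding intersection of ideals in $R'$
is multigraded. So it contains a nonzero class in some
$\widetilde H^q(\sL_J)$ with
\[
  |J|+q=|V|+n-2,\qquad q\ge n-2.
\]
A flag sphere is not a cone, so every vertex of $S_t$ lies in one of
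its missing edges. By~\eqref{pairs}, $J$ contains the image $V'$
of~$V$. Hence $J=V'$ and $q=n-2$. Since $S_t$ is flag,
\eqref{pairs} also identifies $\sL_{V'}$ with a subcomplex of~$S_t$.
This subcomplex has nonzero top cohomology, so it is all of~$S_t$.
The spheres $S_t$ cover~$X$, and therefore $x\mapsto x'$ embeds $X$
in~$\sL$.

Let $\sL$ have $m'$ vertices and dimension $n'-1$. It properly
contains an $(n-2)$-sphere, so $n'\ge n$. Comparing top degrees gives
$m'+n'=m+n$. The Lower Bound Theorem~\cite{Ka} says that $\sL$ has at
least $n'm'-\binom{n'+1}2$ edges, or equivalently at most
$\binom{m'-n'}2$ missing edges. If $n'>n$, then $m'-n'\le m-n-2$,
contrary to~(iii). Hence $n'=n$.
\end{proof}

\begin{theorem}\label{new}
For every $n\ge4$ there are infinitely many PL spheres $\sK$ of
dimension $n-1$, with pairwise different numbers $m$ of vertices and
no ghost vertices, such that
\begin{itemize}
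\item[(a)] $\zk$ admits a complex structure in which a subtorus
$\T^{m-1}\subset\T^m$ acts holomorphically;
\item[(b)] $H^*(\zk;\C)$ is not isomorphic, as a graded algebra, to
$H^*(\zl;\C)$ for any starshaped sphere~$\sL$, of any dimension, with
or without ghost vertices.
\end{itemize}
\end{theorem}
\begin{proof}
Take the spheres of Construction~\ref{subdiv}. They have moving fans
over a segment by Example~\ref{halves}.3, so (a) follows from
Theorem~\ref{main}.

Suppose that (b) fails for some~$\sL$. As $H^1(\zk)=0$, the sphere
$\sL$ has no ghost vertices. By Lemma~\ref{embed} it has dimension
$n-1$ and contains a copy $X'$ of~$X$. Denote the copies of $S_t$,
$A$, $B$ by $S_t'$, $A'$,~$B'$. We show that $|\Lk(A',B')|=k$.

The space $|X|\setminus|S_t|$ is connected. Indeed, each simplex of
$\sM$ not contained in $\bar t$ has a vertex outside~$\bar t$, and
these vertices span a connected subcomplex, a deformation retract of
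$|\sM|\setminus\bar t$. Hence one of the two components of
$|\sL|\setminus|S_t'|$ misses~$X'$; call it~$O_t$. It is a component
of $|\sL|\setminus|X'|$, with frontier~$|S_t'|$, so different
chambers give different components. By Alexander duality,
$|\sL|\setminus|X'|$ has as many components as $|\sM|\setminus|X|$.
Thus the $O_t$ are all of them.

Extend the identification $|X'|\to|X|$ to a map
$f\colon|\sL|\to|\sM|$ with $f(O_t)\subset t$. To do so, take any
extension $\bar O_t\to\bar t$ and push it towards the barycentre of
$t$ away from~$S_t'$. The map
$(\bar O_t,|S_t'|)\to(\bar t,|S_t|)$ is a homeomorphism on the
boundary, so $f$ has degree~$\pm1$. Moreover, $f^{-1}(B)=B'$, and $f$
maps $A'$ and $B'$ homeomorphically onto $A$ and~$B$. By naturality
of Alexander duality, $f$ pulls back the class dual to $B$ to plus or
minus the class dual to~$B'$. Hence
$|\Lk(A',B')|=|\Lk(A,B)|=k$. In view of~\eqref{large}, this
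contradicts Lemma~\ref{bound}.
\end{proof}

\begin{corollary}
The complex manifolds of Theorem~\ref{new} are not homotopy
equivalent to any compact complex manifold with a maximal torus
action in the sense of~\cite{Is}. In particular, they are not
homotopy equivalent to any LVM or LVMB manifold, or to any of the
manifolds constructed in~\cite{PU}.
\end{corollary}
\begin{proof}
By Ishida's classification (\cite{Is}; see also~\cite{Pa}), such a
manifold is the quotient of $\zl\times\T^g$ by a freely acting
subtorus $T$ of the coordinate torus, where $\sL$ is starshaped and
has no ghost vertices. Both $\zk$ and $\zl$ are $2$-connected. If the
quotient is homotopy equivalent to~$\zk$, the homotopy exact sequence
shows that $\pi_1(T)\to\pi_1(\T^g)$ is an isomorphism. Then $T$
projects isomorphically onto~$\T^g$, and the quotient is~$\zl$. This
contradicts Theorem~\ref{new}(b).
\end{proof}

Our construction says nothing about spheres without a moving fan,
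including all non-PL spheres. The following problems remain open.

\begin{question}\label{question}
Does every even-dimensional moment-angle manifold admit a complex
structure? Can one take $N\le1$ in Theorem~\ref{main}(b) when
$c\ge2$?
\end{question}

\end{document}
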